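\documentclass[twoside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Gac}{\Gamma^{\mathrm{ac}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
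\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title{A short construction of anticyclotomic $p$-adic $L$-functions\\ for Coleman families of $U_{n+1}\times U_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using the fact that $U_n$ acts freely on its open orbit in the flag variety of $U_{n+1}\times U_n$, we give a short proof of Dimitrakopoulou's interpolation theorems for square roots of central Rankin--Selberg $L$-values on definite unitary groups. A single integral defines the $p$-adic $L$-function, in fixed weight and in families. The control theorem, the Coleman family and the local Birch lemma are obtained by direct arguments. The link with $L$-values is the refined Gan--Gross--Prasad formula.
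\end{abstract}

\tableofcontents

\section{Introduction}

Anticyclotomic Iwasawa theory studies central $L$-values as they vary in a tower of ring class fields. The refined Gan--Gross--Prasad formula expresses such values as squares of periods. On a definite unitary group these periods are finite sums, so one expects their $p$-adic interpolation to be an elementary matter.

The ordinary case was treated by Liu \cite{Liu} and Liu--Sun \cite{LS}, and Hida families on $U_3\times U_2$ by Hsieh--Yamana \cite{HY}. Dimitrakopoulou \cite{Dim} treated non-critical slope and Coleman families. Our purpose is to simplify the proof of her theorems.

Let $E$ be an imaginary quadratic field in which $p$ splits, and let $V_n\subset V_{n+1}$ be positive definite Hermitian spaces over $E$ of the indicated dimensions. Put $G=U(V_{n+1})\times U(V_n)$, and let $H=U(V_n)$ be embedded diagonally. Let $\Pi=\pi\boxtimes\sigma$ be an irreducible automorphic representation of $G$ such that $\Pi_\infty$ has highest weight $\kappa=(\mu,\lambda)$. We consider the condition
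\begin{itemize}
\item[$(\bigstar)$] $\Pi$ is tempered, $\Pi_p$ has Iwahori-fixed vectors, and $\Hom_{H(\Q_v)}(\Pi_v,\C)\neq0$ for every $v$.
\end{itemize}
A character $\chi$ of the anticyclotomic group $\Gac$ is \emph{accessible} if its infinity type $j$ lies in
\[
\Crit(\kappa)=\{j\in\Z:\ -\mu_{n+1}\ge\lambda_1+j\ge-\mu_n\ge\dots\ge\lambda_n+j\ge-\mu_1\}.
\]
A $p$-refinement $\widetilde\Pi$ has a $U_p$-eigenvalue $\alpha_p$, with integral normalisation $a_p$. To $\phi\in\Pi_f$ and $\chi$ we attach the twisted $H$-period $\cP(\phi,\chi)$ of \eqref{period}. All $L$-functions are completed. We write $\Delta=\prod_{i=1}^{n+1}L(i,\eta_{E/\Q}^i)$, we let $S_\Pi$ be the order of the component group of the Arthur parameter, and we set
\[
d=n(n+1)(2n+1)/6 .
\]

\begin{main}\label{thm1}
Let $\Pi$ satisfy $(\bigstar)$ and let $\widetilde\Pi$ be a refinement of non-critical slope. There are $\phi\in\Pi_f$, a finite extension $L/\Qp$ and a distribution $\cL_p\in\cD(\Gac,L)$ of growth $v_p(a_p)$ such that, for every accessible $\chi$ of conductor $p^\beta$ with $\beta>0$,
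\begin{align}
\cL_p(\chi)&=(p^d/\alpha_p)^\beta\,\cP(\phi,\chi),\label{int1}\\
|\cL_p(\chi)|^2&=\frac{\Delta}{S_\Pi}\,\frac{L(1/2,\pi\times(\sigma\otimes\chi))}{L(1,\pi,\mathrm{Ad})L(1,\sigma,\mathrm{Ad})}\cdot\alpha^\star,
\qquad \alpha^\star=C\Bigl(\frac{p^d}{|\alpha_p|^2}\Bigr)^{\beta}.\label{int2}
\end{align}
Here $C\ne0$ is independent of $\chi$. If $v_p(a_p)<\#\Crit(\kappa)$, no other distribution of this growth takes these values.
\end{main}

\begin{main}\label{thm2}
Suppose in addition that $\widetilde\Pi$ has the multiplicity one property (Definition \ref{multone}). Over a small neighbourhood $\Omega$ of its weight there is a Coleman family $\Phi_\Omega$ through $\widetilde\Pi$, unique up to $\cO_\Omega^\times$ and shrinking $\Omega$. There is a unique distribution $\cL_p(\Phi_\Omega)\in\cD(\Gac,\cO_\Omega)$ of growth $v_p(a_p)$ whose specialisation at each classical point $\kappa\in\Omega$ satisfies \eqref{int1} for the specialisation $\phi_\kappa$ of $\Phi_\Omega$.

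If the representation containing $\phi_\kappa$ satisfies $(\bigstar)$, then \eqref{int2} holds at $\kappa$ with $\alpha^\star$ multiplied by the product $I^p(\phi_\kappa^p,\chi)$ of the normalised local integrals away from $p\infty$. If $\phi_\kappa$ is a test vector, as is assumed in \cite[\S6]{Dim}, then \eqref{int2} holds as it stands.
\end{main}

These are Theorems 1 and 2 of \cite{Dim}, with the following clarifications. Temperedness is implicit there, since the Gan--Gross--Prasad formula requires it. Uniqueness must refer to the square roots \eqref{int1}, since absolute values do not determine a distribution. Our explicit dependence on $\beta$ differs from the one displayed in \cite[\S6]{Dim}; it is forced by the normalisation in \eqref{defL}. Finally, one word of that statement is not proved here: $\cL_p(\Phi_\Omega)$ is called non-zero in \cite{Dim}, without an argument. By uniqueness, this is equivalent to the non-vanishing of at least one interpolated period. It is a version for families of the non-vanishing problem raised in \cite{Liu}, and we make no claim about it.

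In \cite{Dim} the branching vector is factored into $2n+1$ fundamental vectors, these are raised to $p$-adic powers, and the resulting maps are applied to distributions with prescribed support in a tower of levels. We replace this by one formula. An element of the open double coset $\Bb u^{-1}H$ can be written as $bu^{-1}h$ in only one way, so
\[
bu^{-1}h\longmapsto\kappa(b)f(\det h^{-1})
\]
makes sense for every $p$-adic weight $\kappa$ and every function $f$ on $\Gac$. We pair this function with the eigenform and integrate over $H(\Q)\backslash H(\A)$. The distribution relation is then translation invariance of Haar measure.

We also do without five results quoted in \cite{Dim}: the branching theorem, the control theorem of \cite{BW}, slope decompositions in families with the lifting lemmas of \cite{BDJ}, the local Birch lemma of \cite{Jan}, and the uniqueness theorem of \cite{AV,Vis}. What we need of the first two follows from a remark about minors (Lemma \ref{minors}). The family is the image of a limit of powers of one Hecke operator. The Birch lemma comes from a change of variables, and uniqueness from Taylor expansion. Apart from standard representation theory, we quote only the Gan--Gross--Prasad formula with its local complements, and Serre's theory of compact operators over a field.

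Several ideas are borrowed. The use of an open orbit is due to Loeffler \cite{Loe} in this generality, and is developed in families in \cite{LRZ,Roc,BDGJW}; see also \cite{LS}. For $n=1$ our integral is close to that of \cite{BDIS}. The estimate in Lemma \ref{control} is of the kind used by Chenevier \cite{Che}, and the limit in Proposition \ref{family} imitates Hida's ordinary projector. The induction with Gauss sums in Lemma \ref{birch} goes back to \cite{KMS,Jan}; we run it on one open set instead of on systems of coset representatives. Lemma \ref{arch} is a case of the classical Gelfand--Tsetlin norm formula (see \cite{Mol}); related archimedean computations appear in \cite{HY,LS}.

\section{Preliminaries}

\subsection{Notation}

Fix $E\subset\C$ and an isomorphism $\C\cong\overline{\Q}_p$, so that $E\subset\Qp$. We write $|\cdot|$ for the complex absolute value and $|\cdot|_p$ for the $p$-adic one. The field $L$ is a sufficiently large finite extension of $\Qp$.

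Extend an orthogonal basis of $V_n$ to one of $V_{n+1}$, with squared lengths $c_i\in\Q_{>0}$. By weak approximation there are $z_i\in E^\times$ such that $c_iz_i/\bar z_i$ has a square root in $\Qp$. Dividing by these roots gives a basis of $V_{n+1}\otimes_E\Qp$ which is orthonormal in $V_{n+1}\otimes_E\C$. In this basis $G(\Qp)=\GL_{n+1}(\Qp)\times\GL_n(\Qp)$ and $G(\R)=U(n+1)\times U(n)$, and both embeddings of $G(\Q)$ give the same matrices. We regard $G$ and $H$ as general linear groups over $\Zp$, and embed $\GL_n$ in $\GL_{n+1}$ by $h\mapsto\diag(h,1)$.

Let $\Bb$, $T$ and $N$ be the lower triangular, diagonal and upper unipotent subgroups of $G$. Put $N_0=N(\Zp)$, and let $J\subset G(\Zp)$ consist of the elements that are upper triangular modulo $p$. With $w_n$ the antidiagonal permutation matrix and $\mathbf 1$ the column of ones, set
\[
\xi_n=\begin{pmatrix}w_n&\mathbf 1\\0&1\end{pmatrix},\qquad u=(\xi_n,1_n).
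\]

As in \cite{Dim}, $\Gac$ is the kernel of the norm map
\[
E^\times\backslash\A_{E,f}^\times/\textstyle\prod_{v\nmid p}\cO_{E_v}^\times\longrightarrow\Q^\times\backslash\A_f^\times/\prod_{\ell\ne p}\Z_\ell^\times .
\]
The natural map $U_1(\A_f)\to\Gac$ kills $U_1(\Q)$ and every compact subgroup of $U_1(\A_f^p)$. On $\Zp^\times\subset U_1(\Qp)$ it has finite kernel and open image. A character $\chi:\Gac\to\overline{\Q}_p^\times$ has \emph{infinity type} $j$ if $\chi(z)z^{-j}$ has finite order on $\Zp^\times$, and its \emph{conductor} is the conductor of this finite order character. Then
\[
\chi_\A(z)=\chi(z_f)z_p^{-j}z_\infty^j=\textstyle\prod_v\chi_v(z_v)
\]
is a unitary automorphic character of $U_1$, and $\sigma\otimes\chi$ means $\sigma\otimes(\chi_\A\circ\det)$. For $\ell\neq p$, the character $\chi_\ell$ is unramified if $\ell$ splits and trivial otherwise.

\subsection{Hecke Operators}

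For $\tau\in T(\Qp)$ with $\tau N_0\tau^{-1}\subset N_0$, put $U_\tau=\sum_{y\in N_0/\tau N_0\tau^{-1}}y\tau$. These operators act invertibly on $\Pi_p^J$ and commute. Let
\[
t'=(\diag(p^n,\dots,p,1),1_n),\qquad t''=(1_{n+1},\diag(p^n,\dots,p)),\qquad t=t't'',\qquad g_r=ut^r .
\]
Conjugation by $t$ multiplies the entry $y_{ik}$ of either factor of $N$ by $p^{k-i}$. Hence $\#(Jt^rJ/J)=[N_0:t^rN_0t^{-r}]=p^{dr}$.

A \emph{refinement} of $\Pi$ is a pair $(\alpha',\alpha'')$ of simultaneous eigenvalues of $U_{t'},U_{t''}$ on $\Pi_p^J$. We set $\alpha_p=\alpha'\alpha''$, $a'=\kappa(t')\alpha'$, $a''=\kappa(t'')\alpha''$ and $a_p=a'a''$. The slope is \emph{non-critical} if
\begin{equation}\label{noncrit}
v_p(a')<c':=\min_i(\mu_i-\mu_{i+1}+1),\qquad v_p(a'')<c'':=\min_i(\lambda_i-\lambda_{i+1}+1).
\end{equation}

\subsection{Branching Vectors}

The irreducible representation $\cV_\kappa=\cV_\mu\otimes\cV_\lambda$ is the space of regular functions $F$ on $G$ with $F(bg)=\kappa(b)F(g)$ for $b\in\Bb$, under right translation. We identify $F$ with its restriction to $N$.

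\begin{lemma}\label{minors}
The space $\cV_\mu$ contains every monomial $\prod_{i<k}y_{ik}^{m_{ik}}$ such that $\sum_km_{ik}\le\mu_i-\mu_{i+1}$ for all $i$. The same holds for $\lambda$.
\end{lemma}

\begin{proof}
For $k\ge i$, consider the minor with rows $1,\dots,i$ and columns $1,\dots,i-1,k$. Left translation by a lower triangular $b$ multiplies it by $b_{11}\cdots b_{ii}$. On $N$ it equals $y_{ik}$, which is $1$ if $k=i$. Multiply $\det^{\mu_{n+1}}$ by $\mu_i-\mu_{i+1}$ such minors for each $i$.
\end{proof}

In particular, if $0\le m_k\le\mu_k-\mu_{k+1}$ for $1\le k\le n$, then $F_m=\prod_ky_{k,n+1}^{m_k}$ lies in $\cV_\mu$. It depends only on the last column of $y$, so it is a highest weight vector for $\GL_n$, of weight $(\mu_k-m_k)_k$. The tuple $m(j)=(\mu_k+\lambda_{n+1-k}+j)_k$ lies in this range exactly when $j\in\Crit(\kappa)$. For such $j$ define
\[
v_j(g,g')=\pm\det(g')^{-j}F_{m(j)}(gg'^{-1}w_n).
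\]
Since $F_{m(j)}$ has highest weight $(-\lambda_n-j,\dots,-\lambda_1-j)$, we have $v_j\in\cV_\kappa$. The matrix $\xi_n^{-1}w_n$ is upper unipotent with last column $(-1,\dots,-1,1)$, so we may choose the sign to make $v_j(u^{-1})=1$. For $b\in\Bb$ and $h\in H$ we then have
\begin{equation}\label{vj}
hv_j=\det(h)^{-j}v_j,\qquad v_j(bu^{-1}h)=\kappa(b)\det(h)^{-j}.
\end{equation}

\subsection{Distributions}

Let $r\ge1$. A function $f:\Gac\to L$ is \emph{$r$-analytic} if $z\mapsto f(\gamma(1+p^rz))$ lies in $L\langle z\rangle$ for every $\gamma\in\Gac$. Let $\|f\|_r$ be the supremum of the Gauss norms of these series. For a Banach $L$-algebra $R$, a distribution $\cL\in\cD(\Gac,R)$ \emph{of growth $\theta$} is a linear map from locally analytic functions to $R$ with $\|\cL(f)\|\le Cp^{r\theta}\|f\|_r$, for some $C$ independent of $r$ and $f$. We extend scalars when evaluating at characters. The next lemma is a form of the result of \cite{AV,Vis}.

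\begin{lemma}\label{unique}
Let $\cL\in\cD(\Gac,L)$ have growth $\theta<\#\Crit(\kappa)$. If $\cL$ kills all accessible characters of conductor greater than $1$, then $\cL=0$.
\end{lemma}

\begin{proof}
Write $\Crit(\kappa)=\{j_0,\dots,j_0+c-1\}$. The element $\gamma_0=1+p^2$ topologically generates an open subgroup $\Gamma_0\cong\Zp$ of $\Gac$. The convolution $\cL'$ of $\cL$ with $\prod_{j\in\Crit(\kappa)}([\gamma_0]-\gamma_0^j)$ has growth $\theta$ and kills every accessible character. By Fourier inversion on finite quotients, it kills the function equal to $\gamma z\mapsto z^j$ on a coset $\gamma(1+p^r\Zp)$ and to zero elsewhere, for $r\ge2$ and $j\in\Crit(\kappa)$.

Given a locally analytic $f$, expand $z^{-j_0}f(\gamma z)$ in powers of $z-1$ on each such coset. The terms of degree less than $c$ contribute nothing to $\cL'(f)$, and the remainder has $\|\cdot\|_r=O(p^{-rc})$. So $\cL'(f)=O(p^{r(\theta-c)})$, and $\cL'=0$. On each coset of $\Gamma_0$, the Amice transform turns our convolution into multiplication of a power series by a non-zero polynomial. Hence $\cL=0$.
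\end{proof}

\section{\texorpdfstring{$p$}{p}-adic Interpolation on the Open Orbit}

\subsection{Analytic Functions}

Fix a dominant weight $\kappa_0$ and $\nu\ge1$. Let $\Omega$ be the polydisc with coordinate ring $R=\cO_\Omega=L\langle s_1/p^\nu,\dots,s_{2n+1}/p^\nu\rangle$, and let $R^\circ$ be the unit ball of $R$. The character
\[
\kappa_\Omega(z)=\kappa_0(z)\textstyle\prod_i\exp(s_i\log z_i),\qquad z\in T(\Zp),
\]
makes $\Omega$ a neighbourhood of $\kappa_0$ in weight space. We also allow $\Omega=\{\kappa_0\}$ and $R=L$. The \emph{classical points} are the dominant algebraic weights in $\Omega$. Extend $\kappa_\Omega$ to $\Bb(\Qp)$, trivially on unipotent elements and on diagonal matrices whose entries are powers of $p$.

Let $A=\Zp\langle y\rangle$ be the ring of restricted power series in the coordinates of $N$. Put $\cA=A\otimes L$, let $\cD$ be its Banach dual, and set $\cA_\Omega=\cA\hot R$ and $\cD_\Omega=\cD\hot R$. View $F\in\cA_\Omega$ as a function on $\Bb(\Qp)N_0$ by $F(by)=\kappa_\Omega(b)F(y)$, and write
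\[
(F|g)(g')=F(g'g^{-1}).
\]
This defines a right action on $\cA_\Omega$ of the monoid $\Sigma$ generated by $J,t',t''$. Indeed, $(F|\tau)(y)=F(\tau y\tau^{-1})$ for $\tau=t',t''$. For $k\in J$, Gaussian elimination gives $yk^{-1}=by'$ with $b\in\Bb(A)$ and $y'\in N(A)$. The diagonal entries of $b$ lie in $\Zp^\times(1+pA)$, where the series for $\kappa_\Omega$ converges. So $\Sigma$ acts through elements of $\End(\cA)\hot R$ of norm at most $1$. By transposition it acts on $\cD_\Omega$ on the left, through $\End(\cD)\hot R$.

At a classical point $\kappa$ we obtain modules $\cA_\kappa\supset\cV_\kappa$ and $\cD_\kappa$. For $v\in\cV_\kappa$ we have $v|k=k^{-1}v$ and $v|\tau=\kappa(\tau)\tau^{-1}v$. We give $\cV_\kappa^\vee$ the transpose of this action.

\subsection{The Interpolating Function}

\begin{lemma}\label{orbit}
The map $\Bb\times H\to G$, $(b,h)\mapsto bu^{-1}h$, is injective on points over any ring. If $g\in G(A)$ and $g\equiv1\bmod p^r$ with $r\ge1$, then $gu^{-1}=bu^{-1}h$ with $b\in\Bb(A)$ and $h\in H(A)$ both congruent to $1$ modulo $p^r$.
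\end{lemma}

\begin{proof}
We have
\[
u^{-1}hu=\left(\begin{pmatrix}w_nhw_n&w_n(h\mathbf 1-\mathbf 1)\\0&1\end{pmatrix},\ h\right).
\]
If this lies in $\Bb$, then $h$ is diagonal and fixes $\mathbf 1$, so $h=1$. This proves injectivity. Apply it over the dual numbers of $\mathbb F_p$. As $\dim H=n^2=\dim N$, we get $\Lie G=\Lie\Bb\oplus u^{-1}(\Lie H)u$ modulo $p$, hence over $\Zp$. We can therefore solve $g=b\cdot u^{-1}hu$ by successive approximation, starting from $b=h=1$ and splitting the error into its two components at each step.
\end{proof}

For a function $f$ on $\Gac$ and $x\in H(\A_f)$, define $f_x:G(\Qp)\to R$ by
\[
f_x(bu^{-1}h)=\kappa_\Omega(b)\,f(\det(xh^{-1}))\qquad(b\in\Bb(\Qp),\ h\in H(\Qp)),
\]
and by zero elsewhere. Then $f_{xh}=f_x|h$ for $h\in H(\Qp)$. We say that a translate of $f_x$ lies in $\cA_\Omega$ if its restriction to $\Bb(\Qp)N_0$ does.

\begin{proposition}\label{key}
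Let $r\ge1$.
\begin{enumerate}
\item[(i)] If $f$ is $r$-analytic, then $f_x|g_r$ lies in $\cA_\Omega$ and has norm at most $\|f\|_r$.
\item[(ii)] Let $\kappa$ be classical, and let $f=\chi$ be accessible for $\kappa$, of type $j$ and conductor $p^r$. Then $f_x|g_r$ specialises at $\kappa$ to $\chi(\det x)\,\kappa(t)^r\,g_r^{-1}v_j$.
\item[(iii)] For every $y\in N_0$ there is $h_y\in H(\Zp)$ with $g_ryt\in h_yg_{r+1}J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{orbit} to the generic element $y\in N(A)$. It gives
\begin{equation}\label{factor}
t^ryt^{-r}u^{-1}=bu^{-1}h,\qquad b,h\equiv1\bmod p^rA.
\end{equation}
Thus $(f_x|g_r)(y)=\kappa_\Omega(b)f(\det x\cdot\det h^{-1})$ with $\det h\in1+p^rA$, which proves (i). In (ii) this expression becomes $\chi(\det x)\kappa(b)\det(h)^{-j}$. By \eqref{vj} it equals $\chi(\det x)\,v_j(t^ryg_r^{-1})$, as required. For (iii), evaluate \eqref{factor} at $y^{-1}$ and invert. We obtain $g_ryt=h^{-1}g_{r+1}\cdot t^{-r-1}b^{-1}t^{r+1}$, and the last factor lies in $J$.
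\end{proof}

\section{Coleman Families}

Fix a level $K=K^pJ$ and put $Y=G(\Q)\backslash G(\A_f)/K^p$. The group $J$ has finitely many orbits on $Y$, with finite stabilisers $J_i$. For a $\Sigma$-module $D$ over $L$, let
\[
M(D)=\{\Phi:Y\to D:\ \Phi(xk)=k^{-1}\Phi(x)\text{ for }k\in J\}\cong\textstyle\bigoplus_iD^{J_i}.
\]
The functor $M$ is exact. For our Banach modules we give $M(D)$ the supremum norm. The formula $\Phi\mapsto\sum_{y\in N_0/\tau N_0\tau^{-1}}y\tau\,\Phi(xy\tau)$, for $\tau=t',t'',t$, defines commuting operators $U',U''$ and $U=U'U''$. Let $\T$ be the $L$-algebra generated by $U',U''$ and a fixed commutative algebra of Hecke operators away from $p$.

For $\phi\in M(\cV_\kappa^\vee)$ and $v\in\cV_\kappa$, the function
\[
\varphi_v(g)=\phi(g_f)(g_p^{-1}g_\infty v)
\]
is an automorphic form of level $K$. This identifies $M(\cV_\kappa^\vee)\otimes_L\C$ with $\bigoplus\Pi_f^K$, summed with multiplicity over the automorphic representations of weight $\kappa$, in such a way that $\varphi_v=v\otimes\phi$. The operators $U',U''$ become $\kappa(t')U_{t'},\kappa(t'')U_{t''}$.

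\begin{lemma}\label{control}
If $a',a''$ satisfy \eqref{noncrit}, then $M(\cD_\kappa)\to M(\cV_\kappa^\vee)$ is an isomorphism on the generalised $(a',a'')$-eigenspaces of $(U',U'')$.
\end{lemma}

\begin{proof}
Write $\cA_\kappa=\cA_\mu\hot\cA_\lambda$ and put $\cA'=\cA_\mu\otimes\cV_\lambda$. By Hahn--Banach, restriction gives surjections
\[
M(\cD_\kappa)\longrightarrow M(\cA'^\vee)\longrightarrow M(\cV_\kappa^\vee).
\]
By Lemma \ref{minors}, a functional that kills $\cA'$ kills all monomials of degree less than $c''$ in the second set of variables. The element $t''$ multiplies every other monomial by a multiple of $p^{c''}$. So $\|U''\|\le p^{-c''}<|a''|_p$ on the kernel of the first map, and $U''-a''$ is invertible there. In the same way $U'-a'$ is invertible on the kernel of the second map. Apply the snake lemma to the powers of these two operators.
\end{proof}

\begin{definition}\label{multone}
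A refinement $\widetilde\Pi$ of weight $\kappa_0$ has the \emph{multiplicity one property} if its generalised $\T$-eigenspace in $M(\cV_{\kappa_0}^\vee)$ is a line $L\phi$.
\end{definition}

This is the form in which the hypothesis is used in \cite[\S4]{Dim}, with the spherical Hecke operators away from $p$. Given $\Phi_\Omega\in M(\cD_\Omega)$ and a classical point $\kappa$, we write $\phi_\kappa$ for its image in $M(\cV_\kappa^\vee)$. A \emph{Coleman family} through $\widetilde\Pi$ is a $\T$-eigenform $\Phi_\Omega$ with $\phi_{\kappa_0}\in L^\times\phi$. (Locally analytic distributions, as in \cite{Dim}, give the same notion: if $U\Phi=a\Phi$, then $\Phi=a^{-r}U^r\Phi$ extends $\Phi$ to locally analytic functions.)

\begin{proposition}\label{family}
Let $\widetilde\Pi$ have non-critical slope and the multiplicity one property. For small $\Omega$ there is a Coleman family through $\widetilde\Pi$, with $U'$- and $U''$-eigenvalues in $a'(1+pR^\circ)$ and $a''(1+pR^\circ)$. It is unique up to $R^\times$ and shrinking $\Omega$. At every classical point, $\phi_\kappa$ is non-zero and spans a $\T$-eigenspace.
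\end{proposition}

\begin{proof}
We first work in weight $\kappa_0$. By Lemma \ref{control}, the generalised eigenspace in $M(\cD_{\kappa_0})$ is a line $L\Phi_0$, with $\Phi_0$ lifting $\phi$. The operator $U$ is compact, because $t$ multiplies a monomial of degree $i$ by a multiple of $p^i$. By \cite[\S\S6--7]{Ser}, splitting off the eigenvalues of absolute value at least $|a_p|_p$ gives a $\T$-stable topological decomposition $M(\cD_{\kappa_0})=M_1\oplus M_2$, where $M_1$ is finite-dimensional and $(U/a_p)^k\to0$ in norm on $M_2$. Choose $Q\in\T$ acting on $M_1$ as the projector onto $L\Phi_0$. Then $Q(U/a_p)^k$ converges in norm to an idempotent $e_0$ with image $L\Phi_0$.

Now let the weight vary. Put $\cB=\bigoplus_i\cD$, so that $M(\cD_\Omega)\subset\cB\hot R$. Extend all operators to $\cB\hot R$ by first averaging over the $J_i$. Each Hecke operator is then a power series in $s$ with coefficients in $\End(\cB)$, so it tends to its constant term as $\Omega$ shrinks. Give $\cB$ an equivalent norm for which $\|e_0\|=1$. Taking $k$ large and then $\Omega$ small, we get
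\[
P:=Q(U/a_p)^k\equiv e_0\pmod p
\]
in the unit ball of $\End(\cB)\hot R$. Thus $P^c\equiv P\bmod p$ for all $c\ge1$, and so $P^{cp^i}\equiv P^{p^i}\bmod p^{i+1}$. The cases $c=p$ and $c=2$ show that $e=\lim_iP^{p^i}$ exists and is idempotent.

The element $ee_0+(1-e)(1-e_0)$ is congruent to $1$ and conjugates $e_0$ into $e$. So the image of $e$ is free of rank one, with basis $\Phi_\Omega=e\Phi_0$. This image lies in $M(\cD_\Omega)$ and is $\T$-stable. Hence $\Phi_\Omega$ is an eigenform, and it equals $\Phi_0$ at $s=0$. Shrinking $\Omega$ gives the claim on eigenvalues. Any other Coleman family has $P$-eigenvalue in $1+pR^\circ$ after shrinking, so it is fixed by $e$. This proves uniqueness.

Let $\kappa$ be classical, so that $\kappa\equiv\kappa_0\bmod p^\nu$. Once $p^\nu$ exceeds the differences of consecutive entries of $\kappa_0$, those of $\kappa$ are at least as large, and \eqref{noncrit} holds at $\kappa$. As $e\equiv e_0$, the form $\Phi_\Omega$ does not vanish at $\kappa$. So $\phi_\kappa\ne0$ by Lemma \ref{control}. Since $M(\cD_\Omega)\to M(\cV_\kappa^\vee)$ is onto, $P^{p^i}$ converges on the target to a projector onto $L\phi_\kappa$. This projector fixes every form with the same eigenvalues as $\phi_\kappa$.
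\end{proof}

The $\T$-eigenspaces respect the decomposition $\bigoplus(\Pi_f^p)^{K^p}\otimes\Pi_p^J$. It follows that $\phi_\kappa$ is a pure tensor $\phi_\kappa^p\otimes\phi_{\kappa,p}$ in a single $\Pi_f$. The $U_\tau$ commute with $\T$, so $\phi_{\kappa,p}$ is an eigenvector for all of them.

\section{The Gan--Gross--Prasad formula}

Let $\Pi$ be tempered of weight $\kappa$, and let $\chi$ be accessible, of type $j$ and conductor $p^\beta>1$. Give $[H]=H(\Q)\backslash H(\A)$ the Tamagawa measure, of mass $2$. For $\phi\in\Pi_f$ put
\begin{equation}\label{period}
\cP(\phi,\chi)=\int_{[H]}\varphi_{v_j}(xg_\beta)\,\chi_\A(\det x)\,dx,\qquad\varphi_{v_j}=v_j\otimes\phi .
\end{equation}
Let $\Lambda(\chi)=\Delta\,L(1/2,\pi\times(\sigma\otimes\chi))/\bigl(L(1,\pi,\mathrm{Ad})L(1,\sigma,\mathrm{Ad})\bigr)$, with local factors $\Lambda_v(\chi)$. Factor the Petersson product and the measure, giving almost all $H(\Z_\ell)$ volume $1$, and set
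\[
I_v(\phi_v,\chi)=\Lambda_v(\chi)^{-1}\int_{H(\Q_v)}\langle h\phi_v,\phi_v\rangle\,\chi_v(\det h)\,dh .
\]
The following is \cite[Theorem 1.1.6.1]{BPCZ}, which completes \cite{BPLZZ}, applied to $\pi\boxtimes(\sigma\otimes\chi)$.

\begin{theorem}\label{ggp}
For $\varphi=\otimes_v\phi_v\in\Pi$,
\[
\Bigl|\int_{[H]}\varphi(x)\chi_\A(\det x)\,dx\Bigr|^2=S_\Pi^{-1}\Lambda(\chi)\prod_vI_v(\phi_v,\chi).
\]
\end{theorem}

Write $I^p$ for the tensor product of the Hermitian forms $I_\ell$ with $\ell\ne p$. By polarisation, the theorem holds with $I^p$ even if the component $\phi^p\in\Pi_f^p$ does not factor. We use the following local facts, which are collected in \cite[\S2]{Liu}.
\begin{enumerate}
\item[(a)] Outside a finite set of primes independent of $\chi$, we have $I_\ell=1$ on a unit spherical vector \cite[Theorem 2.12]{Har}.
\item[(b)] If $\ell$ is non-split and $\Hom_{H(\Q_\ell)}(\Pi_\ell,\C)\ne0$, then $I_\ell\neq0$ \cite{BP}.
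\item[(c)] Let $\ell$ be split, possibly $\ell=p$, and let $W$ be the Whittaker function of $\phi_\ell$. Then $\Lambda_\ell I_\ell=c_\ell|Z(W,\chi_\ell)|^2$, with $c_\ell>0$ independent of $W$ and $\chi$ \cite[Proposition 4.10]{Zha}. Here
\[
Z(W,\chi_\ell)=\int_{N_n\backslash\GL_n(\Q_\ell)}W(h)\chi_\ell(\det h)\,dh
\]
converges absolutely, and $N_n$ is the upper unipotent subgroup. For a suitable $W$ we have $Z(W,\chi_\ell)=L(1/2,\pi_\ell\times(\sigma_\ell\otimes\chi_\ell))$ for all unramified unitary $\chi_\ell$ \cite[Theorem 2.7]{JPSS}.
\end{enumerate}
Call $\phi^p$ a \emph{test vector} if $I^p(\phi^p,\chi)$ is non-zero and independent of $\chi$. By (a)--(c), test vectors exist under $(\bigstar)$. It remains to compute $I_p$ and $I_\infty$.

Let $\psi$ be a character of $\Qp$ with kernel $\Zp$. For a quasi-character $\omega$ of $\Qp^\times$ of conductor $q=p^\beta>1$, the integral of $\psi(z)\omega(z)\,dz/|z|_p$ over $p^i\Zp^\times$ vanishes unless $i=-\beta$. Let $\mathfrak g(\omega)$ be its value for $i=-\beta$. If $\omega$ is unitary, then $|\mathfrak g(\omega)|^2=q^{-1}$. We use the measures $|\det h|_p^{-n}\prod dh_{ik}$ on $\GL_n(\Qp)$ and $\prod dy_{ik}$ on $N_n$. Put $\tau_n=\diag(q^n,\dots,q)$, so that $g_\beta=(\xi_n\tau_n,\tau_n)$.

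\begin{lemma}[Birch lemma]\label{birch}
Let $W_1$ and $W_2$ be right Iwahori-invariant functions on $\GL_{n+1}(\Qp)$ and $\GL_n(\Qp)$. Suppose that they transform under left translation by upper unipotent $y$ through $\psi(\sum y_{i,i+1})$ and its inverse. Then, provided the integral converges absolutely,
\[
Z_n(\omega):=\int_{N_n\backslash\GL_n(\Qp)}W_1(h\xi_n\tau_n)W_2(h\tau_n)\,\omega(\det h)\,dh
=\mathfrak g(\omega)^{\frac{n(n+1)}2}q^{-\frac{n^3-n}6}W_1(1)W_2(1).
\]
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $\zeta\in\GL_n$ be the lower triangular matrix whose entries on and below the diagonal are all $1$. If the last row $(z_1,\dots,z_n)$ of $h$ has no zero entry, then uniquely
\[
h=\begin{pmatrix}h'&x\\0&1\end{pmatrix}\zeta z,\qquad z=\diag(z_1,\dots,z_n),\qquad dh=|\det h'|_p^{-1}\,dx\,dh'\prod_i\frac{dz_i}{|z_i|_p}.
\]
The variable $x$ is absorbed by $N_n$. Since $h\xi_n=\left(\begin{smallmatrix}1_n&h\mathbf 1\\0&1\end{smallmatrix}\right)hw_n$, we get
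\[
Z_n(\omega)=\int_{N_{n-1}\backslash\GL_{n-1}(\Qp)}\int W_1(h'\zeta zw_n\tau_n)W_2(h'\zeta z\tau_n)\prod_i\psi(z_i)\omega(z_i)\frac{dz_i}{|z_i|_p}\ \frac{\omega(\det h')}{|\det h'|_p}\,dh'.
\]
The factors $W_1,W_2$ depend only on the valuations of the $z_i$. So the inner integral is $\mathfrak g(\omega)^n$ times their value at $z=q^{-1}1_n$, which is $W_1(h'\zeta w_n\tau_{n-1})W_2(h'\zeta\tau_{n-1})$.

For $k<n$, column $k$ of $\zeta w_n$ is the last column of $\xi_{n-1}$ minus its columns $k,\dots,n-1$. The last columns of the two matrices agree. Thus $\zeta w_n=\xi_{n-1}b$ with $b\in\GL_n(\Z)$ lower triangular. Both $\tau_{n-1}^{-1}b\tau_{n-1}$ and $\tau_{n-1}^{-1}\zeta\tau_{n-1}$ lie in the Iwahori subgroup, so the value above is $W_1(h'\xi_{n-1}\tau_{n-1})W_2(h'\tau_{n-1})$. Therefore
\[
Z_n(\omega)=\mathfrak g(\omega)^nZ_{n-1}(\omega|\cdot|_p^{-1}),
\]
where $Z_{n-1}$ is formed with the restrictions of $W_1,W_2$ and converges absolutely by Fubini. As $\mathfrak g(\omega|\cdot|_p^{-1})=q^{-1}\mathfrak g(\omega)$, induction finishes the proof.
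\end{proof}

The next two lemmas serve only to show that the constant $C$ is non-zero and independent of $j$. In \cite[\S6]{Dim}, the Whittaker values and the Petersson norm are left unevaluated.

\begin{lemma}\label{whit}
If the Whittaker function $W\in\Pi_p^J$ is a non-zero eigenvector for all $U_\tau$, then $W(1)\ne0$.
\end{lemma}

\begin{proof}
Induce the eigencharacter from the algebra generated by the $U_\tau^{\pm1}$ to the Iwahori--Hecke algebra. The result is the space of $J$-invariants in an unramified principal series induced from $\Bb$, and its generator is the function $f_0$ supported on $\Bb J=\Bb N_0$ \cite[\S1]{HKP}. Taking $J$-invariants is an equivalence on representations generated by them \cite{Bor}. So the principal series maps onto $\Pi_p$, with $f_0\mapsto W$. Evaluation at $1$ pulls back to a non-zero Whittaker functional. On functions supported in $\Bb N$, every such functional is a non-zero multiple of integration over $N$ against the inverse of the generic character \cite[\S1]{CS}. That character is trivial on $N_0$, so the integral of $f_0$ is non-zero.
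\end{proof}

\begin{lemma}\label{arch}
The number $I_\infty(v_j,\chi)$ is non-zero and independent of $\chi$.
\end{lemma}

\begin{proof}
By \eqref{vj}, $\Lambda_\infty I_\infty$ is a positive constant times $\|v_j\|^2$. For the $L^2$-norms on the compact groups, $\|v_j\|=\|F_{m(j)}\|$. For $1\le i\le n+1$ and $1\le k\le n$, put $l_i=\mu_i-i$ and $l'_k=l_k-m_k$, and define
\[
\Theta(m)=\prod_{i\le k}(l_i-l'_k)!\ \prod_{i>k}(l'_k-l_i-1)!\Big/\prod_{k<i\le n}(l'_k-l'_i)!\,.
\]
For $m=m(j)$ the denominator is independent of $j$. The numerator is a constant multiple of the archimedean Rankin--Selberg factor $\prod_{i,k}\Gamma_\C(\frac12+|l_i-l'_k+\frac12|)$. Indeed, the power of $2\pi$ is constant, since half of the arguments increase with $j$ and half decrease. So it suffices to show that $\|F_m\|^2/\Theta(m)$ is independent of $m$.

Let $k$ be the least index with $m_k>0$, and obtain $m^-$ by lowering $m_k$ by one. Write $X_{ii'}$ for the standard basis of $\mathfrak{gl}_{n+1}$. Differentiation gives $X_{k,n+1}F_m=m_kF_{m^-}$. By its weight, $F_m$ lies in the irreducible module of highest weight $(\mu_k,\dots,\mu_{n+1})$ for the subalgebra on the indices $k,\dots,n+1$. The Capelli element of this subalgebra is the column determinant of $(X_{ii'})$, with $z-k,\dots,z-n-1$ added along the diagonal. It is central, hence unchanged by reordering the indices, and it acts by $\prod_{i\ge k}(z+l_i)$ (see \cite[\S2]{Mol}).

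Take $z=-l'_k$ and the order $k,n+1,k+1,\dots,n$. Apply this element to $F_m$ and pair with $F_m$. Recall that $F_m$ is a highest weight vector for $\GL_n$, and that $X_{ii'}$ is adjoint to $X_{i'i}$. From the first column only $X_{n+1,k}$ contributes. From the columns $n,\dots,k+1$, taken in turn, only the diagonal entries contribute. This leaves $X_{k,n+1}$, and we find
\[
m_k\prod_{i>k}(l'_k-l_i)\,\|F_m\|^2=m_k^2\prod_{k<i\le n}(l'_k-l'_i+1)\,\|F_{m^-}\|^2 .
\]
Since $l'_i=l_i$ for $i<k$, the function $\Theta$ satisfies the same recursion.
\end{proof}

\begin{proposition}\label{square}
Let $\phi=\phi^p\otimes\phi_p$, where $\phi_p\in\Pi_p^J$ is a non-zero eigenvector for all $U_\tau$. There is $C\ne0$, independent of $\chi$, such that
\[
|\cP(\phi,\chi)|^2=C\,p^{-d\beta}\,I^p(\phi^p,\chi)\,S_\Pi^{-1}\Lambda(\chi).
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{ggp} to $v_j\otimes\phi^p\otimes g_\beta\phi_p$. The Rankin--Selberg factor at $p$ is $1$, as $\Pi_p^J\ne0$ and $\chi_p$ is ramified. So $\Lambda_p(\chi)$ is independent of $\chi$. We have $\frac{n(n+1)}2+\frac{n^3-n}3=d$. Hence (c) and Lemma \ref{birch} show that $I_p(g_\beta\phi_p,\chi)$ is a fixed non-zero multiple of $p^{-d\beta}|W(1)|^2$, with $W$ the Whittaker function of $\phi_p$. Now use Lemmas \ref{whit} and \ref{arch}.
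\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}

Let $\Phi\in M(\cD_\Omega)$ satisfy $U\Phi=a\Phi$ with $a\in a_p(1+pR^\circ)$. For an $r$-analytic function $f$ on $\Gac$, define
\begin{equation}\label{defL}
\cL_p(\Phi)(f)=\Bigl(\frac{p^d}{a}\Bigr)^{r}\int_{[H]}\Phi(xg_r)(f_x|g_r)\,dx .
\end{equation}
Here $x$ enters through its finite part, and the integrand is defined by Proposition \ref{key}(i).

\begin{proposition}\label{construction}
The integral \eqref{defL} is a finite sum, and $\cL_p(\Phi)(f)$ is independent of $r$. The resulting distribution has growth $v_p(a_p)$. Its specialisation at a classical point $\kappa$ satisfies \eqref{int1}, with $\phi=\phi_\kappa$ and $\alpha_p=a(\kappa)/\kappa(t)$.
\end{proposition}

\begin{proof}
Write $\Ev(x,g)=\Phi(xg)(f_x|g)$ whenever $f_x|g\in\cA_\Omega$. This is left $H(\Q)$-invariant in $x$. For $h\in H(\Qp)$ and $k\in J$, the definitions give
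\begin{equation}\label{ev}
\Ev(x,hgk)=\Ev(xh,g),\qquad a\Ev(x,g)=\sum_{y\in N_0/tN_0t^{-1}}\Ev(x,gyt).
\end{equation}

\emph{Growth.} Choose a compact open subgroup $K_H=K_H^pK_{H,p}$ of $H(\A_f)$ which acts freely on $H(\Q)\backslash H(\A_f)$, with $K_H^p\subset K^p$ and $K_{H,p}\equiv1\bmod p$. Let $c$ be its number of orbits. By \eqref{ev}, the integrand is invariant under the stabiliser $K_r\subset K_H$ of the coset $g_rJ$. The index $[K_H:K_r]$ is the size of an orbit of the pro-$p$ group $K_{H,p}$ inside $uJt^rJ/J$. It is therefore a power of $p$ and at most $p^{dr}$. Each $K_r$-orbit has volume $2/(c[K_H:K_r])$. So $p^{dr}$ times the integral is a finite sum of values of the integrand, with coefficients in $c^{-1}\Z$. By Proposition \ref{key}(i),
\[
\|\cL_p(\Phi)(f)\|\le|c|_p^{-1}\,\|\Phi\|\,p^{rv_p(a_p)}\,\|f\|_r .
\]

\emph{Independence of $r$.} By \eqref{ev} and Proposition \ref{key}(iii), we have $a\Ev(x,g_r)=\sum_y\Ev(xh_y,g_{r+1})$. There are $p^d$ terms, and each has the same integral over $[H]$ as $\Ev(x,g_{r+1})$.

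\emph{Interpolation.} Take $f=\chi$ and $r=\beta$. By Proposition \ref{key}(ii) and \eqref{vj}, the integrand specialises to
\[
\kappa(t)^\beta\,\chi(\det x_f)\,\phi_\kappa(x_fg_\beta)(g_\beta^{-1}v_j)=\kappa(t)^\beta\,\chi_\A(\det x)\,\varphi_{v_j}(xg_\beta).
\]
Comparison with \eqref{period} gives \eqref{int1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition \ref{construction} to the family of Proposition \ref{family}. This gives the distribution, its growth and \eqref{int1}. Proposition \ref{square} applies to $\phi_\kappa$ at every point satisfying $(\bigstar)$, and gives the assertions about \eqref{int2}.

For uniqueness, choose a weight $\kappa_1$ for which the inequalities defining $\Crit(\kappa_1)$ are strict at $j=0$. Let $\kappa$ be any algebraic weight congruent to $\kappa_0$ modulo $(p-1)p^\nu$. For large $i$, the weight $\kappa+(p-1)p^i\kappa_1$ is a classical point with $\#\Crit>v_p(a_p)$. By Lemma \ref{unique}, two distributions with the stated properties agree at all these points. These points are dense in $\Omega(\Qp)$, and an element of $\cO_\Omega$ vanishing on $\Omega(\Qp)$ is zero. So the two distributions are equal.
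\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose a test vector $\phi^p$ and a level $K^p$ fixing it. In the $(\alpha',\alpha'')$-eigenspace of $\Pi_p^J$, choose a common eigenvector $\phi_p$ of the commuting operators $U_\tau$. For large $L$, the vector $\phi=\phi^p\otimes\phi_p$ lies in $M(\cV_\kappa^\vee)$. By Lemma \ref{control} it lifts to $\Phi\in M(\cD_\kappa)$ with $U\Phi=a_p\Phi$. Apply Proposition \ref{construction} with $\Omega=\{\kappa\}$, and then Proposition \ref{square}. Uniqueness is Lemma \ref{unique}.
\end{proof}

\end{document}
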